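\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\zz}{{\overline{z}}}
\newcommand{\pp}{{\overline{p}}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\oH}{\overline{H}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sZ}{\mathcal{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
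\newtheorem{quest}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Single-valued hyperlogarithms and the area of Lawson surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the expansion in $1/l$ of the area of Lawson's minimal surface $\xi_{n-1,l-1}\subset S^3$ has single-valued cyclotomic multiple zeta values as coefficients.
For $\xi_{1,g}$ we also show that no pure power of $\log2$ occurs beyond the first order, and we determine the terms $\zeta(3)\log^k2$ to all orders.
This explains cancellations found by Charlton, Heller, Heller, and Traizet. The proof rests on a matching of residues with anti-residues that resembles the one in Schnetz's commutative hexagon.
\end{abstract}

\maketitle

\section{Introduction}
Few closed minimal surfaces in the round three-sphere have an area that is known in closed form. The classical examples are the great sphere, with area $4\pi$, and the Clifford torus, with area $2\pi^2$.
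Both belong to Lawson's family of embedded surfaces $\xi_{n-1,l-1}$ of genus $(n-1)(l-1)$ \cite{Lawson}. The area of $\xi_{1,g}$ is of special interest because, by a conjecture of Kusner \cite{Kusner},
it is the least Willmore energy in genus $g$.

Loop group methods have made the area accessible for large genus. Heller, Heller, and Traizet computed the first two orders in $1/l$ for every fixed $n$ \cite{HHT}. For $n=2$, Charlton, Heller, Heller, and Traizet
\cite{CHHT} obtained a convergent series
\begin{equation}\label{chht}
\Area(\xi_{1,g})=8\pi\Big(1-\sum_{k\text{ odd}}\frac{\alpha_k}{(2g+2)^k}\Big),\qquad\alpha_1=\log2,\quad\alpha_3=\frac94\zeta(3).
\end{equation}
Using iterated beta integrals \cite{HS}, they proved that $\alpha_k$ is a rational linear combination of products of alternating multiple zeta values (MZVs) of total weight $k$.

The value of $\alpha_3$ is simpler than this theorem predicts. Weight three allows the three numbers
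$$
\zeta(3),\qquad\zeta(2)\log2,\qquad\log^32.
$$
The last two cancel in an explicit calculation. In the introduction of \cite{CHHT} the authors point out that this is not understood and may reflect a deeper structure.
We identify such a structure in all orders. The two cancellations have different reasons. The first holds for all Lawson surfaces and is due to single-valuedness. The second is due to an exact solution which exists for $n=2$.

Our method resembles the commutative hexagon of O. Schnetz \cite{GSVH}. The hexagon constructs a single-valued primitive by integrating once in $z$ and once in $\zz$. The two integrations fit together because residues are matched with
anti-residues. We use a similar matching for a matrix-valued connection. The monodromy of the connection is unitary if the anti-residues are the adjoints of the residues.
In this form the monodromy problem of \cite{CHHT,HHT} contains nothing but values of single-valued hyperlogarithms. We need only constant letters, for which these functions are due to F. Brown \cite{BrSVMP,BrSVMPII}.

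Section \ref{sectsv} defines the space $\sZ_k(N)$ of single-valued MZVs of weight $k$ at $N$-th roots of unity and gives the matrix form of this matching.
In Section \ref{sectinv} we restrict to connections with dihedral symmetry, where the passage from residues to anti-residues is a map $T$ of $\CC^3$. Section \ref{sectbvp} solves a boundary value problem for $T$.
In Section \ref{sectlawson} we build a minimal surface from the solution, compute its area, and show that it is the area of Lawson's surface. That section follows the strategy of \cite{CHHT,HHT}.

\begin{thm}\label{thm1}
Fix $n\geq2$ and let $\omega=\ee^{\pi\ii/n}$. For all sufficiently large $l$ the area of $\xi_{n-1,l-1}$ is given by a convergent series
$$
\Area(\xi_{n-1,l-1})=4\pi n\Big(1-\sum_{k\text{ odd}}\frac{\alpha_k^{(n)}}{(2l)^k}\Big),\qquad\alpha_k^{(n)}\in\QQ(\omega)\,\sZ_k(2n).
$$
\end{thm}

The last section treats $n=2$, where the alphabet reduces to $0,1,-1$. The logarithm of $T$ has coefficients in subspaces $\sC_j\subseteq\sZ_j(2)$, see Definition \ref{Cdef}, with
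$\sC_1=\QQ\log2$ and $\sC_3=\QQ\,\zeta(3)$. Let $\sI_k$ be the $\QQ$-span of the products $\gamma_1\cdots\gamma_r$ with $\gamma_i\in\sC_{j_i}$, all $j_i$ odd, and $\sum j_i=k$, in which some $j_i$ is at least 5 or at least two $j_i$ equal 3.

\begin{thm}\label{thm2}
The coefficients in (\ref{chht}) are single-valued alternating MZVs, $\alpha_k\in\sZ_k(2)$. For odd $k\geq5$,
$$
\alpha_k\in(-1)^{(k-3)/2}\,\frac74\,\frac{8^{k-3}}{(k-2)!}\,\zeta(3)\log^{k-3}2+\sI_k .
$$
\end{thm}

The proof also gives the values of $\alpha_1$ and $\alpha_3$. Linear independence of MZVs is open. So, when we say that a monomial does not occur, we mean that we produce an expression without it.

\section{Single-valued hyperlogarithms}\label{sectsv}
\subsection{General theory}
Let $\Sigma$ be a finite subset of $\{0\}\cup\{|z|=1\}$. For every word $w$ in $\Sigma$ there is a real-analytic function $\sL_w$ on $\CC\backslash\Sigma$ with the following properties \cite{BrSVMP,BrSVMPII,GSVH}.
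\begin{enumerate}
\item $\sL_\emptyset=1$ and $\partial_z\sL_{wp}=\sL_w/(z-p)$ for $p\in\Sigma$.
\item Near any $p\in\CC$ the function $\sL_w$ is a polynomial in $\log|z-p|^2$ whose coefficients are power series in $z-p$ and $\zz-\pp$. The same holds at infinity in the variable $1/z$.
We write $\sL_w(p)$ for the constant term.
\item $\sL_w(0)=0$ for $w\neq\emptyset$.
\end{enumerate}
These properties determine $\sL_w$ because an anti-holomorphic function with logarithmic growth at $\Sigma\cup\{\infty\}$ is constant. It follows that the $\sL_w$ multiply by the shuffle product and that
$\sL_w(p)=\sL_{w/p}(1)$ for $|p|=1$, where $w/p$ is $w$ with all letters divided by $p$.

\begin{defn}
The space $\sZ_k(N)$ is the $\QQ$-span of the numbers $\sL_w(1)$, where $w$ has length $k$ and its letters are $0$ or $N$-th roots of unity.
\end{defn}
We have $\sZ_j(N)\sZ_k(N)\subseteq\sZ_{j+k}(N)$. We write $I(w)$ for the ordinary iterated integral of the forms $\dd z/(z-p)$ along $[0,1]$, with the first letter of $w$ innermost.
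It is shuffle-regularized by $I(0)=I(1)=0$.

\subsection{The matching for matrices}
Let $R=(R_p)_{p\in\Sigma}$ and $R'=(R'_p)_{p\in\Sigma}$ be tuples of small $d\times d$ matrices, with $R_0=R_0'=0$ if $0\notin\Sigma$. For a word $w$ let $R_w$ be the corresponding product, and let $\widetilde w$ be the reversed word. Put
$$
\eta=\sum_pR_p\frac{\dd z}{z-p},\qquad\eta'=\sum_pR'_p\frac{\dd\zz}{\zz-\pp},
$$
$$
Z_p(R)=\sum_wI(w/p)R_w,\qquad Z'_p(R')=\sum_w\overline{I(w/p)}R'_{\widetilde w}\qquad(p\neq0).
$$
The following proposition is an analytic version of Brown's construction, and resembles the hexagon of \cite{GSVH}.

\begin{prop}\label{hexprop}
For small $R$ the equations
\begin{equation}\label{match}
R'_p=W_pR_pW_p^{-1},\qquad W_0=1,\qquad W_p=Z'_p(R')Z_p(R)\quad(p\neq0)
\end{equation}
have a unique small solution $R'$. There is a single-valued function $\sL$ on $\CC\backslash\Sigma$, holomorphic in $R$, with
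\begin{equation}\label{hexeq}
\partial\sL=\sL\eta,\qquad\db\sL=\eta'\sL,\qquad W_p=\lim_{z\to p}\sL(z)|z-p|^{-2R_p}.
\end{equation}
The Taylor series in $R$ are $\sL=\sum_w\sL_wR_w$ and $W_p=\sum_w\sL_w(p)R_w$.
\end{prop}
\begin{proof}
Since $R$ is small there are no resonances. On the segment from $0$ to $p\neq0$ the equations $\dd\Psi=\Psi\eta$ and $\dd\Psi'=\eta'\Psi'$ have solutions
\begin{align*}
\Psi&=(z/p)^{R_0}U_0(z)=Z_p\,(1-z/p)^{R_p}U_p(z),\\
\Psi'&=U'_0(\zz)(\zz/\pp)^{R'_0}=U'_p(\zz)(1-\zz/\pp)^{R'_p}Z'_p .
\end{align*}
Here $U_x$ is holomorphic and $U_x'$ is anti-holomorphic near $x\in\{0,p\}$, and both have the value 1 at $x$. All factors are holomorphic in $R$ and $R'$.
The implicit function theorem solves (\ref{match}) with $R'=R+O(R^2)$. For this solution $\sL=\Psi'\Psi$ has the local forms
\begin{equation}\label{local}
\sL=U'_x(\zz)\,W_x|z-x|^{2R_x}U_x(z),\qquad x\in\{0,p\}.
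\end{equation}
The germ at $0$ does not depend on $p$, and it is invariant under continuation around every point of $\Sigma$. So $\sL$ is single-valued, and (\ref{hexeq}) holds.

At infinity we have $\sL=U'_\infty\zz^{S'}Cz^SU_\infty$ with $S=\sum R_p$, $S'=\sum R'_p$, and $C$ invertible. Single-valuedness gives $\ee^{2\pi\ii S'}=C\ee^{2\pi\ii S}C^{-1}$, hence $S'=CSC^{-1}$ and
$\sL=U'_\infty C|z|^{2S}U_\infty$. With (\ref{local}) we see that the homogeneous parts of $\sL$ in $R$ have expansions of type (2). They obey the recursion (1) and the normalization (3), which identifies the Taylor series.
\end{proof}

\begin{remark}\label{altrk}
Because $d$ is arbitrary, (\ref{match}) is an identity of series in non-commuting variables. For $\Sigma=\{0,1,-1\}$ the coefficients of $Z_{\pm1}$ and $Z'_{\pm1}$ are alternating MZVs.
Induction over the weight in (\ref{match}) shows that $\sZ_k(2)$ consists of rational linear combinations of alternating MZVs of weight $k$. In particular $\sZ_k(2)\subset\RR$.
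\end{remark}

Call $h$ \emph{tame} if $h$ and $h^{-1}$ are $O(|z-p|^{-1/3})$ at all $p\in\Sigma$ and $O(|z|^{1/3})$ at infinity. For small $R$ the function $\sL$ is tame.

\begin{lem}\label{uniqlem}
Two tame solutions of $\partial h=h\eta$ on $\CC\backslash\Sigma$ differ by a constant left factor.
\end{lem}
\begin{proof}
The quotient $h_1h_2^{-1}$ is anti-holomorphic. It has removable singularities at $\Sigma$ and sublinear growth.
\end{proof}

\section{An involution}\label{sectinv}
\subsection{Dihedral connections}
Fix $n\geq2$ and let $\Sigma$ consist of the points $p_j=\omega^j$, $j\in\ZZ/2n\ZZ$. For $X=(a,b,c)\in\CC^3$ and $\epsilon_j=(-1)^j$ we use the residues
$$
A_j(X)=\begin{pmatrix}\epsilon_jc&\omega^{-j}(\epsilon_jb-a)\\ \omega^j(\epsilon_jb+a)&-\epsilon_jc\end{pmatrix}.
$$
Their sum is zero, and
\begin{equation}\label{eta}
\eta_X=\sum_jA_j(X)\frac{\dd z}{z-p_j}=\frac{2n\,\dd z}{z^{2n}-1}\begin{pmatrix}cz^{n-1}&bz^{n-2}-az^{2n-2}\\ a+bz^n&-cz^{n-1}\end{pmatrix}.
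\end{equation}
Define
$$
q(X)=c^2+b^2-a^2,\quad X^\dagger=(-\overline a,\overline b,\overline c),\quad\nu X=(-a,b,-c),\quad\nu'X=(-a,-b,c),
$$
and the unitary matrices $\sigma=\diag(1,-1)$, $D=\diag(1,-\omega)$, $K=\big(\begin{smallmatrix}0&1\\-\omega&0\end{smallmatrix}\big)$. Then $A_j(X)^2=q(X)$ and $A_j(X)^\dagger=A_j(X^\dagger)$. Moreover,
\begin{equation}\label{Asym}
\begin{aligned}
A_{j+1}(X)&=DA_j(\nu X)D^{-1},&A_{1-j}(X)&=KA_j(X)K^{-1},\\
\overline{A_{-j}(X)}&=A_j(\overline X),&A_j(\nu'X)&=\sigma A_j(X)\sigma.
\end{aligned}
\end{equation}

Let $X$ be small and let $\sL_X$ be the function of Proposition \ref{hexprop}. It is regular at infinity and has determinant 1. By Lemma \ref{uniqlem} we have $\sL_X(\omega^2z)=D^2\sL_X(z)D^{-2}$.
So $\sL_X(\infty)$ is diagonal. We put
$$
g=\sL_X(\infty)^{-1/2},\qquad h_X=g\sL_X,
$$
where the root is close to 1. Then $h_X$ is the only tame solution of $\partial h=h\eta_X$ for which $h(0)$ is diagonal and close to 1 and $h(0)h(\infty)=1$. This characterization, (\ref{Asym}), and $KgK^{-1}=g^{-1}$ give
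\begin{equation}\label{hsym}
\begin{aligned}
h_X(\omega z)&=Dh_{\nu X}(z)D^{-1},&h_X(\omega/z)&=Kh_X(z)K^{-1},\\
\overline{h_X(\zz)}&=h_{\overline X}(z),&h_{\nu'X}&=\sigma h_X\sigma.
\end{aligned}
\end{equation}

\subsection{The anti-residues}
\begin{defn}
A holomorphic germ $T(X)=X+O(X^2)$ of $\CC^3$ is \emph{admissible} if it has real Taylor coefficients, commutes with $\nu$ and $\nu'$, preserves $q$, and satisfies
\begin{equation}\label{invol}
T((TX)^\dagger)=X^\dagger.
\end{equation}
A Taylor coefficient of degree $k+1$ is said to have weight $k$.
\end{defn}
Equation (\ref{invol}) says that $X\mapsto(TX)^\dagger$ is an involution. An admissible map preserves the axis $a=b=0$ because it commutes with $\nu'$. It is the identity on this axis because it preserves $q$.

\begin{prop}\label{Tprop}
There is an admissible map $T$ such that
\begin{equation}\label{dbh}
\db h_X=\sum_jA_j(TX)\frac{\dd\zz}{\zz-\pp_j}\,h_X,\qquad h_X^\dagger=h_{(TX)^\dagger}.
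\end{equation}
Its Taylor coefficients of weight $k$ lie in $\QQ(\omega)\sZ_k(2n)$.
\end{prop}
\begin{proof}
By (\ref{hexeq}) the form $\db h_X\cdot h_X^{-1}$ has the anti-residues
\begin{equation}\label{Aprime}
A'_j=(gW_{p_j})A_j(X)(gW_{p_j})^{-1}.
\end{equation}
Define $TX$ by $A_0(TX)=A'_0$. From (\ref{hsym}) we get $A'_{j+2}=D^2A'_jD^{-2}$ and $A'_{1-j}=KA'_jK^{-1}$. The $A_j(TX)$ obey the same relations, so $A'_j=A_j(TX)$ for all $j$.
This is the first identity in (\ref{dbh}). By (\ref{Aprime}) the map $T$ is tangent to the identity and preserves $q$. Comparing anti-residues in (\ref{hsym}) shows that $T$ commutes with $\nu$, $\nu'$, and complex conjugation.

The adjoint of the first identity in (\ref{dbh}) is $\partial h_X^\dagger=h_X^\dagger\eta_{(TX)^\dagger}$. The characterization of $h$ gives the second identity. The adjoint of $\partial h_X=h_X\eta_X$ shows that
$h_X^\dagger$ has the anti-residues $A_j(X^\dagger)$, which is (\ref{invol}).

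The coefficients of degree $k$ of $W_{p_j}$ lie in $\QQ(\omega)\sZ_k(2n)$. The map $z\mapsto\omega/z$ sends $p_0$ to $p_1$ with derivative of modulus 1. So (\ref{hexeq}) and (\ref{hsym}) give
$gW_{p_1}=KgW_{p_0}K^{-1}$, that is,
$$
g^2=KW_{p_0}K^{-1}W_{p_1}^{-1}.
$$
Hence $g$ has coefficients of the same kind, and the last claim follows from (\ref{Aprime}).
\end{proof}

\begin{ex}\label{T2ex}
We have $\sL_X=1+\sum_jA_j\log|z-p_j|^2+O(X^2)$ and $g=1+O(X^2)$. Let $\Lambda_m=\sum_{j\neq0}\omega^{jm}\log|1-\omega^j|^2$. Then $W_{p_0}=1+A_0(\Lambda_1a,\Lambda_{n-1}b,\Lambda_nc)+O(X^2)$, and
$$
TX=X+2\big((\Lambda_{n-1}-\Lambda_n)bc,\;(\Lambda_1-\Lambda_n)ac,\;(\Lambda_{n-1}-\Lambda_1)ab\big)+O(X^3).
$$
For $n=2$ the quadratic term is $-4\log2\,(bc,ac,0)$.
\end{ex}

\section{A boundary value problem}\label{sectbvp}
Let $\sA$ be the Banach algebra of Laurent series $u=\sum u_m\lambda^m$ with $\sum2^{|m|}|u_m|<\infty$. We also write $[u]_m$ for $u_m$. Let
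$$
X^\circ=\Big(\frac{\lambda^{-1}-\lambda}{2},\;0,\;\frac{\lambda^{-1}+\lambda}{2}\Big)\in\sA^3.
$$

\begin{prop}\label{bvpprop}
Let $T$ be any admissible map. For small real $s\neq0$ there is a unique $X=(a,b,c)\in\sA^3$ near $X^\circ$ with the following properties.
\begin{description}
\item[X1] $X$ has real Laurent coefficients, $X_m=0$ for $m\leq-2$, $X(-\lambda)=\nu X(\lambda)$, and $a_{-1}=c_{-1}$.
\item[X2] $T(sX(\lambda))=sX(\lambda)^\dagger$ for $|\lambda|=1$.
\item[X3] $X(1)=(0,0,1)$ and $q(X(\lambda))=1$.
\end{description}
The solution extends holomorphically to a neighborhood of $s=0$, and $b_0$ is odd in $s$. The coefficient of $s^k$ in $b_0$ is a polynomial over $\QQ$ in the Taylor coefficients of $T$.
This polynomial is homogeneous of weight $k$ and does not depend on $T$.
\end{prop}
\begin{proof}
We first linearize the involution. The map $S(X)=(X+TX)/2$ is invertible near 0, and (\ref{invol}) gives $S((TX)^\dagger)=S(X)^\dagger$. Therefore
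\begin{equation}\label{Sreal}
S(X)=S(X)^\dagger\quad\Longrightarrow\quad TX=X^\dagger.
\end{equation}
Let $\sV\subset\sA^3$ be defined by $Y(-\lambda)=\nu Y(\lambda)$, so that $Y^a$ and $Y^c$ are odd and $Y^b$ is even. Let $\sV'\subset\sV$ be defined by $Y(1/\lambda)=(-Y^a,Y^b,Y^c)(\lambda)$.
On bounded subsets of $\sV$ and for small complex $s$, the map
$$
E_s(Y)=s^{-1}S^{-1}(sY)-Y\in\sV
$$
is holomorphic in $(s,Y)$, with $E_0=0$.

For $F\in\sV$ there is a unique $Y=\Pi F\in\sV'$ with
$$
[Y+F]_m=0\quad(m\leq-2),\qquad[Y^a+F^a]_{-1}=[Y^c+F^c]_{-1},\qquad Y(1)=0.
$$
Indeed, the first condition fixes $Y_m$ for $|m|\geq2$. The last then fixes $Y^b_0$ and $Y^c_{\pm1}$, and the second fixes $Y^a_{\pm1}$. The operator $\Pi$ is bounded and is defined over $\QQ$ on Laurent polynomials.
By the implicit function theorem the equation
\begin{equation}\label{fix}
Y=X^\circ+\Pi E_s(Y)
\end{equation}
has a unique solution near $X^\circ$, and this solution is holomorphic in $s$. Put $X=Y+E_s(Y)$.

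Equation (\ref{fix}) expresses the coefficient of $s^k$ in $Y$ through the lower ones. By induction the coefficients of $s^k$ in $Y$ and $X$ are Laurent polynomials in $\lambda$ whose coefficients are
universal rational polynomials of weight $k$ in the coefficients of $T$. In particular they are real. This gives {\bf X1}. For real $s$ we get $Y(\lambda)=Y(\lambda)^\dagger$ on the unit circle, and (\ref{Sreal}) gives {\bf X2}.

We have $X(1)=Y(1)=(0,0,1)$ because $S$ is the identity on the axis $a=b=0$. By {\bf X2} the function $q(X(\lambda))$ is real on the unit circle (this argument is from \cite{HHT}).
It is even, and its coefficient of $\lambda^{-2}$ is $c_{-1}^2-a_{-1}^2=0$. So it is holomorphic in the unit disc, hence constant. This proves {\bf X3}.

Conversely, if $X$ satisfies {\bf X1}--{\bf X3} then $s^{-1}S(sX)=(X+X^\dagger)/2$ lies in $\sV'$ and solves (\ref{fix}). This gives uniqueness.

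Finally, $-\nu=\diag(1,-1,1)$ commutes with $\Pi$, fixes $X^\circ$, and satisfies $E_{-s}\circ(-\nu)=(-\nu)\circ E_s$. So $b$ is odd in $s$.
\end{proof}

\begin{ex}\label{a1ex}
For $T$ as in Example \ref{T2ex}, the first order of {\bf X2} reads
$$
b(1/\lambda)-b(\lambda)=\tfrac12s(\Lambda_1-\Lambda_n)(\lambda^{-2}-\lambda^2).
$$
With $b(1)=0$ we get $b_0=\frac12(\Lambda_n-\Lambda_1)s+O(s^3)$. The coefficient is $\log2$ for $n=2$ and $\frac32\log3$ for $n=3$.
\end{ex}

\section{Lawson surfaces}\label{sectlawson}
\subsection{Loop groups}
We use two standard facts. The first is the Iwasawa decomposition \cite[Chapter 8]{PS}. A smooth loop $\Psi(\lambda)$ in $\mathrm{SL}_2(\CC)$ is uniquely a product $\Psi=FB$, where $F$ is a loop in $\mathrm{SU}(2)$,
$B$ extends holomorphically to $|\lambda|<1$, and $B(0)$ is upper triangular with positive diagonal. The factors depend smoothly on $\Psi$, and $B$ depends only on $\Psi^\dagger\Psi$.

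The second is the Weierstrass representation of \cite{DPW}, see \cite[Section 1]{HHT}. Let $\eta=\lambda^{-1}\eta_{-1}+O(1)$ be a holomorphic traceless 1-form on a Riemann surface such that $\lambda\eta$ is holomorphic for $|\lambda|\leq1$.
Assume that $\eta_{-1}$ is nilpotent and nowhere zero. Let $\dd\Psi=\Psi\eta$ and $\Psi=FB$ with $B=B_0(1+\lambda B_1+\ldots)$. Then
\begin{equation}\label{MC}
F^{-1}\dd F=B\eta B^{-1}-\dd B\,B^{-1}=\lambda^{-1}\Phi+\vartheta-\lambda\Phi^\dagger,\qquad\Phi=B_0\eta_{-1}B_0^{-1},
\end{equation}
with $\vartheta$ independent of $\lambda$. The map $f=F|_{\lambda=1}(F|_{\lambda=-1})^{-1}$ is a conformal minimal immersion of the universal cover into $\mathrm{SU}(2)=S^3$. Its area form is $2\ii\tr(\Phi\wedge\Phi^\dagger)$.

\subsection{A closed minimal surface}
Let $l$ be large and $s=1/(2l)$. Let $X(\lambda)$ be the solution of Proposition \ref{bvpprop} for the map $T$ of Proposition \ref{Tprop}. Write $\eta=\eta_{sX(\lambda)}$ and, for $|\lambda|=1$, $h=h_{sX(\lambda)}$.
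Let $\sM$ be the compact Riemann surface
$$
y^l=\frac{1-z^n}{1+z^n}.
$$
It is an $l$-fold cover of the sphere, totally branched over the $p_j$. Let $C_1$ and $C_2$ be the great circles of diagonal and of anti-diagonal matrices in $\mathrm{SU}(2)$.

\begin{prop}\label{surfprop}
The form $\eta$ defines a conformal minimal immersion $f:\sM\to S^3$ of area $4\pi n(1-b_0)$. The deck group of $\sM$ acts on $f$ by rotations which fix $C_2$ pointwise. The branch points are mapped to $C_2$.
\end{prop}
\begin{proof}
By (\ref{eta}) and {\bf X1},
$$
\eta_{-1}=\frac{2ns\,a_{-1}\,\dd z}{z^{2n}-1}\begin{pmatrix}z^{n-1}&-z^{2n-2}\\1&-z^{n-1}\end{pmatrix}.
$$
This form is nilpotent and has no zero on the sphere, because $a_{-1}$ is close to $1/2$.

By {\bf X2} and (\ref{dbh}) we have $h=h^\dagger$, $\partial h=h\eta$, and $\db h=\eta^\dagger h$. The matrix $h(0)=g$ is positive. Let $\dd\Psi=\Psi\eta$ with $\Psi(0)=g^{1/2}$.
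Then $\Psi^\dagger\Psi$ and $h$ solve the same initial value problem, so $\Psi^\dagger\Psi=h$. Since $h$ is single-valued, so is $B$.

At $\lambda=\pm1$ we have $X=(0,0,\pm1)$, $g=1$, and $\eta=\pm\frac12\sigma\,\dd\log y$. Therefore
\begin{equation}\label{fy}
f=y^{\sigma/2}\,B(z,1)^{-1}B(z,-1)\,y^{\sigma/2}.
\end{equation}
This is single-valued on $\sM$ away from the branch points. The deck transformation $y\mapsto\ee^{2\pi\ii/l}y$ multiplies the diagonal entries of $f$ by $\ee^{\pm2\pi\ii/l}$ and fixes the other two.

Consider the branch point over $p_j$ with the local coordinate $t$, $z=p_j+t^l$. Write $A=A_j(X(\lambda))=\lambda^{-1}N+M+O(\lambda)$. Here $N\neq0$ is nilpotent and $A^2=1$.
After removing common zeros and poles from a non-zero column of $A+1$, we obtain a vector $v$ with $Av=v$ which is holomorphic and non-zero for $|\lambda|\leq1$.
Complete $v$ to a holomorphic matrix $G=G_0+\lambda G_1+\ldots$ with first column $v$ and determinant 1. Then $G^{-1}AG=\big(\begin{smallmatrix}1&\beta\\0&-1\end{smallmatrix}\big)$, where $\beta$ has a simple pole at $\lambda=0$.
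Let $\widehat G=G\diag(t^{-1/2},t^{1/2})$. Since $\eta=\frac12A\,\dd t/t+O(t^{l-1})\dd t$, we get
$$
\widehat\eta=\widehat G^{-1}\eta\widehat G+\widehat G^{-1}\dd\widehat G=\begin{pmatrix}0&\beta/2\\0&0\end{pmatrix}\dd t+O(t^{l-2})\dd t .
$$
So $\Psi\widehat G$ extends to $t=0$, where $\widehat\eta_{-1}\neq0$. Its Iwasawa factors are $Fu$ and $\widehat B=u^{-1}B\widehat G$ for some $u(t)\in\mathrm{SU}(2)$ which does not depend on $\lambda$.
Hence $f$ extends to $t=0$ as an immersion. The image of $t=0$ is fixed by the rotation, so it lies on $C_2$.

We compute the area by residues, as in \cite{HHT}. The coefficient of $\lambda$ in the $(0,1)$-part of (\ref{MC}) is $\Phi^\dagger=B_0\,\db B_1\,B_0^{-1}$. So $\tr(\Phi\wedge\Phi^\dagger)=-\dd\tr(\eta_{-1}B_1)$.
From $B\widehat G=u\widehat B$ we get
$$
\tr(\eta_{-1}B_1)=\tr(\widehat\eta_{-1}\widehat B_1)-\tr(\eta_{-1}G_1G_0^{-1}).
$$
The first term is smooth at $t=0$. By Stokes' theorem the branch point contributes $2\pi\tr(G_0^{-1}NG_1)$ to the area.

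The equation $Av=v$ gives $Nv_0=0$ and $Nv_1=v_0-Mv_0$. The image of $N$ is spanned by $v_0$. Hence $Mv_0=\mu v_0$ for some $\mu$, and $\tr(G_0^{-1}NG_1)=1-\mu$.
For $j=0$ we have $N=a_{-1}\big(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\big)$ and $M=b_0\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)$, so $\mu=b_0$.
By (\ref{Asym}) every $A_j(X(\lambda))$ is conjugate to $A_0(X(\pm\lambda))$ by a constant matrix and has the same $\mu$. Summing over the $2n$ branch points gives the area.
\end{proof}

\subsection{Lawson's quadrilateral}
Let $\beta=\pi/(2l)$ and $\gamma=\pi/(2n)$. In $S^3\subset\RR^4$ consider the points
$$
P_\pm=(\cos\beta,\pm\sin\beta,0,0),\qquad Q_\pm=(0,0,\cos\gamma,\pm\sin\gamma).
$$
Let $\Gamma$ be the geodesic quadrilateral $P_+Q_+P_-Q_-$. Its convex hull is
$$
\Omega=\{|x_2|\leq x_1\tan\beta,\;|x_4|\leq x_3\tan\gamma\},
$$
and $\Gamma$ is the subset where both inequalities are equalities. Lawson proved that $\Gamma$ bounds an embedded minimal disc $\sD\subset\Omega$, and $\xi_{n-1,l-1}$ consists of $2nl$ copies of $\sD$ \cite{Lawson}.
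The next lemma adapts a uniqueness argument of Kapouleas and Wiygul \cite{KW} to immersed discs.

\begin{lem}\label{disclem}
Let $f_1$ be a continuous map from the closed disc to the hemisphere $x_1+x_3>0$ which is a minimal immersion in the interior and maps the boundary homeomorphically onto $\Gamma$. Then $f_1$ has the same area as $\sD$.
\end{lem}
\begin{proof}
On a minimal surface every linear function $\ell$ satisfies $\Delta\ell=-2\ell$. With $u=x_1+x_3$ this gives $\operatorname{div}(u^2\nabla(\ell/u))=0$.
We apply the strong maximum principle to the four functions $\ell$ which define $\Omega$. It shows that $f_1$ maps the open disc into the interior of $\Omega$. Let $f_2$ parametrize $\sD$.

On $\Omega$ write $(x_1,x_3)=r(\cos t,\sin t)$ with $0\leq t\leq\pi/2$, and let $\pr(x)=(x_2,x_4)$. The shifts of $t$ are isometries of $S^3$.
The image $\pr(\Omega)$ is the solid ellipse with semi-axes $\sin\beta$ and $\sin\gamma$, and $\Gamma$ projects homeomorphically onto its boundary.
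A fiber of $\pr$ through a point of $\Gamma$ contains no other point of $\Omega$.

Let $\tau$ be the maximum of $t(f_2(z_2))-t(f_1(z_1))$ over all pairs with $\pr f_1(z_1)=\pr f_2(z_2)$. Assume $\tau>0$. Then all maximizing pairs consist of interior points.
At such a pair the shift of $f_1$ by $\tau$ meets $f_2$, whereas a slightly larger shift is disjoint from $f_2$. Two minimal surfaces through a common point either coincide near it or cross each other, by the strong maximum principle.
A crossing persists under small motions. So the surfaces coincide locally. The points $z_1$ of maximizing pairs therefore form a non-empty subset of the open disc which is open and compact. This is impossible.

Hence $\tau=0$, and the same holds with $f_1$ and $f_2$ interchanged. Both $\pr f_1$ and $\pr f_2$ have degree $\pm1$ and so cover the ellipse. It follows that $f_1$ has the image $\sD$.
On the open disc $f_1$ is a proper local diffeomorphism onto $\sD\backslash\Gamma$, hence a diffeomorphism.
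\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We show that the immersion $f$ of Proposition \ref{surfprop} has the area of $\xi_{n-1,l-1}$. From (\ref{hsym}), {\bf X1}, and the uniqueness of $B$ we get
\begin{equation}\label{Bsym}
\overline{B(\zz,\overline\lambda)}=B(z,\lambda),\qquad B(\omega z,\lambda)=DB(z,-\lambda)D^{-1}.
\end{equation}
The form $\eta$ has the same symmetries. By (\ref{MC}), at $\lambda=\pm1$ the form $F^{-1}\dd F$ takes values in $\mathfrak{so}(2)$ along $\RR$ and in $D\mathfrak{so}(2)D^{-1}$ along $\omega\RR$.
So $f$ maps lifts of intervals of these lines that avoid the $p_j$ into great circles. At $z=0$ and $z=\infty$ the second identity in (\ref{Bsym}) shows that $B$ is diagonal and even in $\lambda$. By (\ref{fy}) the points over $0$ and $\infty$ are mapped to $C_1$.

Lift the closed sector $0\leq\arg z\leq\pi/n$ to $\sM$. The lift is a disc with corners over $0,p_0,\infty,p_1$ and angles $\pi/n,\pi/l,\pi/n,\pi/l$.
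Each edge is mapped with non-zero speed to a geodesic between $C_1$ and $C_2$. Its length is therefore $\pi/2$ modulo $\pi$.

If an edge were longer than $\pi/2$, one of its interior points would be mapped to $C_2$. The $l$ points in its orbit under the deck group would have the same image.
A closed minimal surface in $S^3$ with a point of multiplicity $l$ has area at least $4\pi l$ \cite{LY}. For large $l$ this contradicts Proposition \ref{surfprop}.

So all four edges have length $\pi/2$. The angle at each vertex is then the distance between its two neighbors. Since $f$ is conformal, the boundary of the disc is mapped homeomorphically onto a quadrilateral congruent to $\Gamma$.
We may assume that it is $\Gamma$.

By (\ref{Bsym}) the $2nl$ lifts of the sector and its rotations have equal areas, which are $O(1/l)$. On $\Gamma$ we have $x_1+x_3\geq1/\sqrt2$. A point with $x_1+x_3\leq0$ has distance at least $1/2$ from $\Gamma$.
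If the disc passed through such a point, the monotonicity formula would bound its area from below by a universal positive constant (this step is taken from \cite{HHT}, where it is credited to L. Mazet).
So for large $l$ Lemma \ref{disclem} applies, and
\begin{equation}\label{areab}
\Area(\xi_{n-1,l-1})=4\pi n\big(1-b_0(s)\big),\qquad s=1/(2l).
\end{equation}
The theorem follows from Propositions \ref{Tprop} and \ref{bvpprop}.
\end{proof}

\section{The alphabet 0, 1, $-1$}\label{sect011}
From now on $n=2$ and $L=\log2$. By (\ref{areab}), the number $\alpha_k$ in (\ref{chht}) is the coefficient of $s^k$ in $b_0$.

\subsection{Correlators}
We write $0,+,-$ for the letters $0,1,-1$ and take non-commuting variables $R_p=e_p$. Let $\theta$ be the automorphism of $\RR\langle\!\langle e_0,e_+,e_-\rangle\!\rangle$ given by
$\theta(e_p)=W_pe_pW_p^{-1}$, see (\ref{match}). Its logarithm is a derivation $\delta=\sum_{j\geq1}\delta_j$, where $\delta_j$ raises the degree by $j$.

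\begin{defn}\label{Cdef}
The space $\sC_j\subseteq\sZ_j(2)$ of correlators of weight $j$ is the $\QQ$-span of the coefficients of $\delta_j(e_+)$ and $\delta_j(e_-)$.
\end{defn}
Logarithms of this kind define Goncharov's Hodge correlators \cite{Gon}. We borrow the name but use no results about them.

\begin{lem}\label{wt3lem}
Let $e=e_++e_-$ and $[xyz]=[e_x,[e_y,e_z]]$. Modulo degree four,
$$
W_+=\exp(2Le)\exp(-2Le_+)+\zeta(3)\psi,
$$
$$
\psi=-2[00+]+\tfrac32[00-]+2[{++}0]+\tfrac14[{--}0]-\tfrac{13}4[{+-}0]+2[{-+}0]+\tfrac74[{++-}]-\tfrac14[{--+}].
$$
Hence $\delta_1e_+=2L[e,e_+]$, $\delta_2=0$, and $\delta_3e_+=\zeta(3)[\psi,e_+]$. The formulae for $W_-$ and $e_-$ follow by swapping the signs. In particular $\sC_1=\QQ L$ and $\sC_3=\QQ\,\zeta(3)$.
\end{lem}
\begin{proof}
We use the classical values $I(-)=L$, $I(+0)=-\zeta(2)$, $I(-0)=\zeta(2)/2$, $I(+-)=(L^2-\zeta(2))/2$, and
\begin{gather*}
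I(+00)=-\zeta(3),\quad I(-00)=\tfrac34\zeta(3),\quad I({++}0)=\zeta(3),\quad I({--}0)=\tfrac18\zeta(3),\\
I({+-}0)=-\tfrac{13}8\zeta(3)+\tfrac32\zeta(2)L,\qquad I({-+}0)=\zeta(3)-\tfrac32\zeta(2)L,\\
I({++-})=\tfrac78\zeta(3)-\tfrac12\zeta(2)L+\tfrac16L^3,\qquad I({+--})=-\tfrac18\zeta(3)+\tfrac16L^3.
\end{gather*}
All series are taken modulo degree four. Since $Z_+$ is group-like, we can write
$$
Z_+=\exp(Le)(1+z_2+z_3)\exp(-Le_+)
$$
with Lie polynomials $z_j$ of degree $j$. Here $z_2=[m,e_0]-\frac12\zeta(2)[e_+,e_-]$ with $m=I(+0)e_++I(-0)e_-$. Reversing all words gives
$Z_+'=\exp(-Le_+)(1-z_2+z_3)\exp(Le)$, to be evaluated at $R'$.

Two iterations of (\ref{match}) give $W_+=1+2Le_-+2L^2(e_-^2+[e_+,e_-])$ up to degree two. This agrees with $\exp(2Le)\exp(-2Le_+)$.
So $R'_\pm=\exp(2Le)e_\pm\exp(-2Le)$ up to degree three, while $R'_0=e_0$. Substitution in (\ref{match}) yields
$$
W_+=\exp(2Le)\exp(-2Le_+)+2z_3+2L[m,[e,e_0]].
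$$
The last two terms form a Lie polynomial of degree three. It is determined by its coefficients on the eight words in the table. For $x,y\in\{+,-\}$ these coefficients are
$$
2I(x00),\qquad2I(xy0)+2L\big(I(x0)-I(y0)\big),
$$
$$
2I({++-})+\zeta(2)L-\tfrac13L^3,\qquad2I({+--})-\tfrac13L^3.
$$
They equal the coefficients of $\zeta(3)\psi$. Finally, the automorphism which fixes $e_0$ and conjugates $e_\pm$ by $\exp(2Le)$ is $\exp(\delta_1)$, because $\delta_1e=0$. This gives $\delta_2$ and $\delta_3$.
\end{proof}

\subsection{The logarithm of $T$}
Write $T$ as the time-one flow of a formal vector field $V=\sum_{j\geq1}V_j$, where $V_j$ raises the degree by $j$. That is, $V=\log T^\ast$ on $\CC[[a,b,c]]$. On the quadric $q=1$ we use the coordinates $(c,\varphi)$ given by
$$
a=\rho\cosh\varphi,\qquad b=\rho\sinh\varphi,\qquad\rho^2=c^2-1.
$$

\begin{prop}\label{Vprop}
We have $V_j=0$ for even $j$, and the coefficients of $V_j$ lie in $\sC_j$. On the quadric $q=1$,
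$$
V_1=-4Lc\,\partial_\varphi,\qquad V_3=\zeta(3)\big(\partial_cH\,\partial_\varphi-\partial_\varphi H\,\partial_c\big),\qquad H=\tfrac72\rho^4\cosh4\varphi+\tfrac32\rho^4-2\rho^2.
$$
\end{prop}
\begin{proof}
We have $X^\dagger=-\nu\nu'\overline X$. Since $T$ is admissible, (\ref{invol}) is equivalent to $T^{-1}(X)=-T(-X)$. This says $(-1)^jV_j=-V_j$.

The map $z\mapsto\ii(1-z)/(1+z)$ sends $p_0,p_1,p_2,p_3$ to $0,1,\infty,-1$. By Lemma \ref{uniqlem} it turns $h_X$ into a constant left multiple of the function $\sL$ for $\Sigma=\{0,1,-1\}$ and
$(R_0,R_+,R_-)=(A_0,A_1,A_3)(X)$. So the triple $R'$ is simultaneously conjugate to $(A_0,A_1,A_3)(TX)$.
For a series $u$ in the $e_p$ let $\langle u\rangle$ be half the trace of its value at $R$. Then $\langle\theta u\rangle=T^\ast\langle u\rangle$, and taking logarithms gives
\begin{equation}\label{dV}
\langle\delta_ju\rangle=V_j\langle u\rangle.
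\end{equation}
We have $\langle e_p^2\rangle=q$ and
$$
u_\pm:=\langle e_0e_\pm\rangle=-c^2\pm2\ii ab,\qquad u_0:=\langle e_+e_-\rangle=a^2-b^2+c^2=-q-u_+-u_-.
$$
Let $\ell$ be one of the linear forms $c$ and $a\pm\ii b$. Then $\ell^2$ is a $\QQ(\ii)$-linear combination of $u_\pm$ and $u_0$. By (\ref{dV}) the polynomial $2\ell\,V_j\ell$ has coefficients in $\QQ(\ii)\sC_j$.
Division by $\ell$ preserves this property. Because $V$ and $\sC_j$ are real, the coefficients of $V_j$ lie in $\sC_j$.

The field $V_1$ is given by Example \ref{T2ex}. For $V_3$ we get from (\ref{dV}) and Lemma \ref{wt3lem} that $V_3u_+=\zeta(3)\langle\psi[e_+,e_0]\rangle$.
Traceless $2\times2$ matrices satisfy $[xyz]=4\langle e_xe_y\rangle e_z-4\langle e_xe_z\rangle e_y$. This turns $\psi$ into a combination of $e_0,e_+,e_-$, of which only $e_-$ contributes. Its coefficient is
$$
13q+13u_+-u_-+u_0=-14u_--12u_0 .
$$
Moreover, $\langle e_-[e_+,e_0]\rangle=-4\ii c(a^2+b^2)$. Swapping the signs gives $V_3u_-$, so that
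$$
V_3u_\pm=\pm4\ii\zeta(3)\,c(a^2+b^2)(14u_\mp+12u_0).
$$
The sum and the difference are
$$
V_3c=-56\zeta(3)\,ab(a^2+b^2),\qquad V_3(ab)=\zeta(3)\,c(a^2+b^2)(20c^2-24q).
$$
On the quadric we have $ab=\frac12\rho^2\sinh2\varphi$ and $a^2+b^2=\rho^2\cosh2\varphi$. We obtain $V_3c=-14\zeta(3)\rho^4\sinh4\varphi$ and $V_3\varphi=\zeta(3)(14c\rho^2\cosh4\varphi+6c\rho^2-4c)$, as claimed.
\end{proof}

\subsection{An exact solution and its first variation}
Let $T_\varepsilon$ be the time-one flow of $V_1+\varepsilon V_3/\zeta(3)$, $\varepsilon\in\RR$. Like $V$, this polynomial vector field is real, commutes with $\nu$ and $\nu'$, annihilates $q$, and has only odd weights.
So $T_\varepsilon$ is admissible. The solution of Proposition \ref{bvpprop} for $T_\varepsilon$ depends analytically on $\varepsilon$, by (\ref{fix}).

\begin{prop}\label{varprop}
For the map $T_\varepsilon$ we have
$$
b_0=Ls+\varepsilon s^3\Big(\frac12+\frac74\,\frac{\sin(8Ls)}{8Ls}\Big)+O(\varepsilon^2).
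$$
\end{prop}
\begin{proof}
Let $X$ be the solution for a small real $s\neq0$. The functions $\lambda(a\pm b)$ are close to $(1-\lambda^2)/2$ and vanish at $\pm1$. So they have no other zeros near the closed unit disc.
Hence $\varphi=\frac12\log\frac{a+b}{a-b}$ is holomorphic there, with $\varphi(0)=0$, and $\rho_{-1}=a_{-1}=c_{-1}$. It follows that
\begin{equation}\label{b0}
b_0=c_{-1}\varphi_1.
\end{equation}
On the unit circle $X(\lambda)^\dagger$ has the coordinates $(c(1/\lambda),-\varphi(1/\lambda))$.

Put $\kappa=2Ls$ and $\varepsilon'=\varepsilon s^3$. The map $X\mapsto s^{-1}T_\varepsilon(sX)$ is the time-one flow of the Hamiltonian $-\kappa c^2+\varepsilon'H$. Let
$$
\oH(c,\varphi)=\int_0^1H(c,\varphi-2\kappa\tau c)\,\dd\tau .
$$
To first order in $\varepsilon'$ this flow sends $(c,\varphi)$ to $(\tilde c,\;\varphi+\varepsilon'\partial_c\oH-2\kappa\tilde c)$, where $\tilde c=c-\varepsilon'\partial_\varphi\oH$. So, to this order, {\bf X2} reads
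\begin{equation}\label{lin}
c(\lambda)-c(1/\lambda)=\varepsilon'\partial_\varphi\oH,\qquad\varphi(\lambda)+\varphi(1/\lambda)=2\kappa c(1/\lambda)-\varepsilon'\partial_c\oH .
\end{equation}
For $\varepsilon=0$ the exact solution is
\begin{equation}\label{exact}
c=\frac{\lambda^{-1}+\lambda}2,\qquad\rho=\frac{\lambda^{-1}-\lambda}2,\qquad\varphi=\kappa\lambda .
\end{equation}
It satisfies {\bf X1}--{\bf X3} and has $b_0=\kappa/2=Ls$.

We denote derivatives in $\varepsilon'$ at 0 by dots and evaluate all other functions on (\ref{exact}). The coefficient of $\lambda$ in the second equation of (\ref{lin}) is $\varphi_1=2\kappa c_{-1}-\varepsilon'[\partial_c\oH]_1$. With (\ref{b0}),
$$
\dot b_0=2\kappa\dot c_{-1}-\tfrac12[\partial_c\oH]_1.
$$
For odd $m>0$ the constant term of $(\lambda^m-\lambda^{-m})/\rho$ is $-2$. Since $\dot c$ is odd and $\dot c(1)=0$, the first equation of (\ref{lin}) gives $[\partial_\varphi\oH/\rho]_0=4\dot c_{-1}$.
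Along (\ref{exact}) we have $\dd\oH/\dd\lambda=-\lambda^{-1}\rho\,\partial_c\oH+\kappa\,\partial_\varphi\oH$. Therefore
$$
2\dot b_0=\Big[\frac1\rho\frac{\dd\oH}{\dd\lambda}\Big]_0=-\Big[\frac{\oH}{\rho^2}\Big]_0 .
$$
In the last step we integrated by parts, using that $\oH$ is divisible by $\rho^2$ and that the derivative of $1/(\lambda\rho)$ is $1/(\lambda\rho^2)$.

It remains to evaluate the constant term. We have
$$
\frac{\oH}{\rho^2}=\frac72\rho^2\sum_{m\text{ odd}}\frac{(4\kappa)^{m-1}}{m!}\,\frac{\lambda^m+\lambda^{-m}}{2c}+\frac32\rho^2-2.
$$
The constant term of $(\lambda^m+\lambda^{-m})/(2c)$ is $(-1)^{(m-1)/2}$. That of $c(\lambda^m+\lambda^{-m})/2$ is $1/2$ for $m=1$ and zero otherwise. With $\rho^2=c^2-1$ we obtain
$$
\Big[\frac{\oH}{\rho^2}\Big]_0=\frac72\Big(\frac12-\frac{\sin4\kappa}{4\kappa}\Big)-\frac34-2=-1-\frac72\,\frac{\sin4\kappa}{4\kappa}.\qedhere
$$
\end{proof}

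\begin{proof}[Proof of Theorem \ref{thm2}]
The Taylor coefficients of a time-one flow are universal rational polynomials, homogeneous in the weight, in the coefficients of the vector field.
By Proposition \ref{bvpprop} the number $\alpha_k$ is thus a universal rational polynomial of weight $k$ in the coefficients of the $V_j$. By Proposition \ref{Vprop} only odd $j$ occur and $\alpha_k\in\sZ_k(2)$.

The monomials which contain a coefficient of some $V_j$ with $j\geq5$, or two coefficients of $V_3$, lie in $\sI_k$. The remaining monomials are the terms of order 0 and 1 in $\varepsilon$ of the same polynomial for $T_\varepsilon$,
taken at $\varepsilon=\zeta(3)$. By Proposition \ref{varprop} their sum is the coefficient of $s^k$ in
$$
s\log2+\zeta(3)s^3\Big(\frac12+\frac74\,\frac{\sin(8s\log2)}{8s\log2}\Big).\qedhere
$$
\end{proof}

\begin{ex}
Because $\sI_1=\sI_3=0$, the last formula gives $\alpha_1=\log2$ and $\alpha_3=(\frac12+\frac74)\zeta(3)$, in agreement with (\ref{chht}).
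The term $\zeta(2)\log2$ is absent because $\sZ_3(2)$ is spanned by $\zeta(3)$ and $\log^32$ (Lemma \ref{wt3lem}). The term $\log^32$ is absent because $b_0$ is exactly linear in $s$ for the solution (\ref{exact}).
\end{ex}

\begin{ex}
At weight five Theorem \ref{thm2} states that $\alpha_5+\frac{56}3\zeta(3)\log^22\in\sC_5$. Let
$$
P_5(\tfrac12)=\Li_5(\tfrac12)+L\Li_4(\tfrac12)+\tfrac13L^2\Li_3(\tfrac12)-\tfrac1{45}L^5
$$
be the value at $1/2$ of Zagier's single-valued pentalogarithm \cite{Zagier}. Numerically,
$$
16P_5(\tfrac12)-\tfrac{11}{16}\zeta(5)-\tfrac{56}3\zeta(3)\log^22=3.6996269944\ldots,
$$
which agrees with the value of $\alpha_5$ in \cite{CHHT}. We record this only as a check, since we have not determined $\sC_5$.
\end{ex}

\begin{quest}\mbox{}
\begin{enumerate}
\item In \cite{CHHT} the surface $\xi_{1,g}$ is deformed into surfaces of constant mean curvature. Are the coefficients of their Willmore energy single-valued functions of the cross-ratio of the four branch points, with rational prefactors?
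\item Does the exact solution (\ref{exact}) have an analogue for $n\geq3$?
\end{enumerate}
\end{quest}

\end{document}
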